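\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dist}{\mathit{dist}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\NNP}{\mathit{NNP}}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\Box$\smallskip}

\title{Stochastic closest pairs and most-likely nearest neighbors in tree spaces, deepest point first}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Consider $n$ points in the tree space of a $t$-vertex weighted tree, each present independently with a given probability.
Xue and Li showed that the probability that the closest-pair distance is at least $\ell$ can be computed in $O(t+n\log n+\min\{tn,n^2\})$ time.
We give a short proof of this theorem.
Eliminating the points from the deepest to the shallowest turns the probability into a product of $n$ numbers, which obey a single recurrence that can be evaluated with prefix products.
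The same ordering gives a direct proof of their $O(kn)$ bounds on the size of the $k$ most-likely Voronoi diagram, without induction or random sampling.
We also recover their bounds for the expected closest-pair distance and for most-likely nearest-neighbor queries.
\end{abstract}

\section{Introduction}
A standard way to model unreliable geometric data is \textit{existential uncertainty}: the location of every point is known, but the point is present only with some probability, independently of the others.
Simple proximity questions can become hard in this model.
For example, it is \#P-hard to compute the probability that no two present points in the plane are closer than a given threshold \cite{kcs}.
Xue and Li \cite{xl} showed that tree spaces are much more tractable, both for closest pairs and for nearest-neighbor search.
The purpose of this paper is to give simpler proofs of their results.

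The \textit{tree space} $\mathcal{T}$ of a tree $T$ with positive edge lengths is obtained by viewing each edge as a segment of that length, and $\dist(x,y)$ is the length of the path joining $x,y\in\mathcal{T}$.
A point is specified by an edge and an offset along it.
As in \cite{xl}, arithmetic operations and comparisons of real numbers take unit time.
\smallskip

\noindent
\textbf{Our result.}
Let $T$ have $t\geq 2$ vertices, and let $S=\{a_1,\dots,a_n\}$ be stochastic points in $\mathcal{T}$ with existence probabilities $\pi_1,\dots,\pi_n\in[0,1]$.
Points may coincide.
A \textit{realization} is the random set of present points, and $\kappa(S)$ is its closest-pair distance, taken to be $0$ if fewer than two points are present.

Our main result is a new proof of \cite[Theorem~9]{xl}: for any $\ell>0$, the \textit{threshold probability} $C_{\geq\ell}(S)=\Pr[\kappa(S)\geq\ell]$ can be computed in $O(t+n\log n+\min\{tn,n^2\})$ time.
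The original proof rebuilds the tree, characterizes the admissible realizations by witnesses, and fills a table indexed by pairs of vertices using two recurrences.
It then speeds up the table in two stages, the second of which represents the table implicitly along chains.
Our proof keeps the input tree and uses one recurrence with one index.
A single implementation gives both terms of the minimum.
The whole argument is in Section~\ref{sec:threshold}.

The geometric fact behind it is that the midpoint of two points is an ancestor of the deeper one.
This fact also shortens the proof of the other principal result of \cite{xl}, the $O(kn)$ bounds for the $k$ most-likely Voronoi diagram (Section~\ref{sec:size}).
Sections~\ref{sec:expected} and~\ref{sec:construct} derive the remaining algorithmic results.
All asymptotic bounds are those of \cite{xl}; the contribution is in the proofs, which use no cited result.
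Routine parts of Section~\ref{sec:lnn} are placed in the appendix.
\smallskip

\noindent
\textbf{Related work.}
Kamousi et al.\ \cite{kcs} and Huang and Li \cite{hl} study stochastic closest pairs in Euclidean and general metric spaces.
Suri and Verbeek \cite{sv} introduce the most-likely Voronoi diagram and analyze it on the line.

Joining the points of a tree space that are at distance less than $\ell$ produces a chordal graph.
This is classical \cite{gavril}, and Chandrasekaran and Tamir \cite{ct} use chordality for location problems on trees.
Okamoto et al.\ \cite{ouu} count the independent sets of a chordal graph in linear time.
The elimination step in our Lemma~\ref{lem:product} is also known: it is the probabilistic form of a reweighting identity for independence polynomials, found for example in Radchenko and Rodriguez Villegas \cite[Section~3]{rr}.
The graph can have $\Theta(n^2)$ edges even when $t=2$, so these methods do not by themselves give the $O(tn)$ term.
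What we add is that, in depth order, the elimination can be carried out without building the graph.

That an $n$-point metric has only $O(n)$ distance scales is well known (see, e.g., \cite[Lemma~2.8]{ch}), and it also underlies the approximation in \cite{xl}.
For the Voronoi diagram we retain from \cite{xl} the notion of a center and the plan of showing that only shallow centers matter.
They count shallow centers by an induction followed by Clarkson--Shor sampling \cite{cs}; we replace both steps by a charging argument.

\section{Closest pairs of stochastic points}
Root $T$ at any vertex, and let $\dep(x)$ be the distance from the root to $x\in\mathcal{T}$.
The \textit{ancestors} of $x$ are all points of $\mathcal{T}$ on the path from the root to $x$, including $x$.
Throughout the paper, the points are numbered so that
\[
\dep(a_1)\geq\dep(a_2)\geq\cdots\geq\dep(a_n).
\]
We write $m_{ij}$ for the midpoint of the path between $a_i$ and $a_j$.

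\subsection{The threshold probability}\label{sec:threshold}
Fix $\ell>0$ and put $q_j=1-\pi_j$.
Call a subset of $S$ \textit{legal} if no two of its points are at distance less than $\ell$, and let $Z$ be the probability that the realization is legal.
Then $C_{\geq\ell}(S)$ equals $Z$ minus the probability that at most one point is present.
The latter is the sum of the two lowest coefficients of $\prod_j(q_j+\pi_jX)$ and takes $O(n)$ time to compute.
So it suffices to compute $Z$.

\subsubsection{A product formula}
\begin{lemma}\label{lem:mid}
If $i<j$, then $m_{ij}$ is an ancestor of $a_i$.
Consequently, if $i<j$ and $i<k$, then
\[
\dist(a_j,a_k)\leq\max\{\dist(a_i,a_j),\dist(a_i,a_k)\}.
\]
\end{lemma}
\begin{proof}
The path from $a_i$ to $a_j$ first ascends and then descends.
Since $a_i$ is at least as deep as $a_j$, the ascent is at least half of the path, so it contains $m_{ij}$.
For the second claim, suppose $\dist(a_i,a_j)\leq\dist(a_i,a_k)$.
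Both midpoints are ancestors of $a_i$, so $m_{ij}$ lies on the path from $a_i$ to $a_k$.
Hence
\[
\dist(a_j,a_k)\leq\dist(a_j,m_{ij})+\dist(m_{ij},a_k)=\dist(a_i,m_{ij})+\dist(m_{ij},a_k)=\dist(a_i,a_k),
\]
as required.
\end{proof}

Let $N_j=\{i<j:\dist(a_i,a_j)<\ell\}$.
For $j=1,\dots,n$ in turn, define
\begin{equation}\label{eq:rec}
z_j=q_j+\pi_j\prod_{i\in N_j}r_i,\qquad r_j=q_j/z_j,
\end{equation}
stopping if $z_j=0$.

\begin{lemma}\label{lem:product}
If some $z_j$ is $0$, then $Z=0$. Otherwise $Z=z_1z_2\cdots z_n$.
\end{lemma}
\begin{proof}
Let $W_i$ be the total weight of the legal subsets of $\{a_i,\dots,a_n\}$, where the weight of a subset is a product with one factor for each $j\geq i$:
\[
q_j\ \text{ if $a_j$ is absent},\qquad \pi_j\prod_{h\in N_j,\ h<i}r_h\ \text{ if $a_j$ is present}.
\]
Then $W_1=Z$ and $W_{n+1}=1$.
In $W_i$, the two possible factors of $a_i$ are nonnegative and sum to $z_i$, so $z_i=0$ implies $W_i=0$.
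It remains to show that $W_i=z_iW_{i+1}$ when $z_i>0$.

Fix a legal $R\subseteq\{a_{i+1},\dots,a_n\}$.
By Lemma~\ref{lem:mid}, $R$ has at most one point at distance less than $\ell$ from $a_i$.
If it has none, then $a_i$ may be absent or present, and so contributes $z_i$.
If it has one, say $a_j$, then $a_i$ must be absent and contributes $q_i=z_ir_i$; here $r_i$ is exactly the additional factor that $a_j$ carries in $W_{i+1}$.
In both cases, the legal extensions of $R$ have total weight in $W_i$ equal to $z_i$ times the weight of $R$ in $W_{i+1}$.
Summing over $R$ completes the proof.
\end{proof}

\subsubsection{Evaluating the formula}
Assign each point of $S$ to one edge containing it.
Let $L_e$ list the points assigned to $e$ by increasing index, and let $\tau\leq\min\{t,n\}$ be the number of nonempty lists.
From now on we ignore the empty ones.
The first step is the standard reduction of lowest common ancestors to minima along a depth-first walk \cite{bf}.

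\begin{lemma}\label{lem:pre}
In $O(t+n\log n+\tau^2)$ time one can compute the numbering, the lists, and a table from which any $\dist(a_i,a_j)$ can be found in constant time.
\end{lemma}
\begin{proof}
A traversal and a sort give the depths, the numbering and the lists.
Let $v_i$ be the lower endpoint of the edge to which $a_i$ is assigned, and let $g_{ij}$ be the depth of the lowest common ancestor of $v_i$ and $v_j$.
Then
\[
\dist(a_i,a_j)=\dep(a_i)+\dep(a_j)-2\min\{\dep(a_i),\dep(a_j),g_{ij}\}.
\]
Now $g_{ij}$ is the least depth reached by a depth-first walk between its first visits to $v_i$ and $v_j$.
There are only $\tau$ distinct vertices $v_i$.
One walk records the least depth between each two consecutive first visits to these vertices, and running minima of the records fill the $\tau\times\tau$ table.
\end{proof}

The points of $L_e$ that occur in the product in \eqref{eq:rec} are those of index less than $j$, except for
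\[
F_e(j)=\{a_i\in L_e: i<j\text{ and }\dist(a_i,a_j)\geq\ell\}.
\]

\begin{lemma}\label{lem:prefix}
Each $F_e(j)$ is a prefix of $L_e$, and the lengths of all these prefixes can be found in $O(\tau n)$ time after the preprocessing of Lemma~\ref{lem:pre}.
\end{lemma}
\begin{proof}
Let $h<i<j$ with $a_h,a_i\in L_e$.
Then $a_i$ is an ancestor of $a_h$, and $a_j$ is no deeper than $a_i$, so the path from $a_h$ to $a_j$ passes through $a_i$.
Thus $a_i\in F_e(j)$ implies $a_h\in F_e(j)$.

Now fix edges $e,f$, possibly equal, and let $a_j$ run through $L_f$.
Keep a pointer to the end of $F_e(j)$, moving it one place at a time by constant-time membership tests.
For a fixed $a_i\in L_e$, the condition $i<j$ changes at most once.
The condition $\dist(a_i,a_j)\geq\ell$ changes at most twice, because a ball meets $f$ in an interval.
So the pointer passes each point $O(1)$ times, and the cost is $O(|L_e|+|L_f|)$.
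The sum over all pairs $e,f$ is $O(\tau n)$.
\end{proof}

We now evaluate \eqref{eq:rec} for $j=1,\dots,n$, storing the prefix products of the values $r_i$ along each list as they become known.
By Lemma~\ref{lem:prefix}, each list contributes to $\prod_{i\in N_j}r_i$ a quotient of two stored products.
(To allow $r_i=0$, store a product as the number of its zero factors together with the product of its other factors.)
Hence each $z_j$ takes $O(\tau)$ time, and Lemma~\ref{lem:product} gives $Z$ in $O(\tau n)$ time after preprocessing.
Since $\tau^2\leq\tau n\leq\min\{tn,n^2\}$, we have proved the main theorem.

\begin{theorem}\label{thm:main}
For $n$ stochastic points $S$ in the tree space of a $t$-vertex weighted tree and any $\ell>0$, the threshold probability $C_{\geq\ell}(S)$ can be computed in $O(t+n\log n+\min\{tn,n^2\})$ time.
\end{theorem}

\subsection{The expected closest-pair distance}\label{sec:expected}
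Let $D$ be the set of positive distances between points of $S$.
We assume $D\neq\emptyset$, since otherwise $\kappa(S)=0$.
For thresholds $0=\ell_0<\ell_1<\cdots<\ell_M$, the sum
\[
E=\sum_{i=1}^M(\ell_i-\ell_{i-1})\,C_{\geq\ell_i}(S)
\]
is the expectation of $\kappa(S)$ rounded down to a threshold.
Using all of $D$ gives $\mathbf{E}[\kappa(S)]$ exactly, in $O(t+\tau n^3)$ time.

To approximate it, let $0<\varepsilon\leq1$ and $\ell_1=\min D$.
Let $\ell_{i+1}$ be the least element of $D$ that is at least $(1+\varepsilon)\ell_i$, for as long as there is one.
Rounding loses at most a factor of $1+\varepsilon$, so $E\leq\mathbf{E}[\kappa(S)]\leq(1+\varepsilon)E$.

To bound $M$, put $s=\lceil1/\varepsilon\rceil$, so that $(1+\varepsilon)^s\geq2$.
For each of $\ell_1,\ell_{1+s},\ell_{1+2s},\dots$, choose a pair of points at that distance.
Each of these distances exceeds the sum of the previous ones.
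By the triangle inequality the chosen pairs form a forest, and so $M\leq s(n-1)$.
This argument is valid in any metric space.

In a tree space, $\ell_1$ is found by inspecting all pairs.
To find $\ell_{i+1}$, apply Lemma~\ref{lem:prefix} with $\ell=(1+\varepsilon)\ell_i$, and minimize the distance from $a_j$ to the last point of $F_e(j)$ over all nonempty $F_e(j)$.
By the proof of that lemma, this last point is a point of $F_e(j)$ nearest to $a_j$.
Each threshold therefore costs $O(\tau n)$ time, and we obtain the following.

\begin{theorem}
In a tree space, $\mathbf{E}[\kappa(S)]$ can be computed in $O(t+\min\{tn^3,n^4\})$ time and $(1+\varepsilon)$-approximated in $O(t+\varepsilon^{-1}\min\{tn^2,n^3\})$ time.
In any metric space, $O(\varepsilon^{-1}n)$ threshold probabilities suffice for a $(1+\varepsilon)$-approximation.
\end{theorem}

\section{Most-likely nearest neighbors}\label{sec:lnn}
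For a query point $x\in\mathcal{T}$, the probability that $a_i$ is a nearest present point is
\[
\NNP_x(a_i)=\pi_i\prod_{j:\ \dist(x,a_j)<\dist(x,a_i)}q_j.
\]
The \textit{$k$-LNN} of $x$ lists the $k$ points with the largest such probabilities, in decreasing order.
Equal probabilities are excluded in \cite{xl}; we allow them and break ties by index.
The \textit{$k$ most-likely Voronoi diagram} $\varPsi$ is the partition of $\mathcal{T}$ into maximal connected sets, called \textit{cells}, on which the $k$-LNN is constant.

\subsection{The number of cells}\label{sec:size}
\begin{definition}
A \textbf{center} is a pair $c=(x,\rho)$, with $x\in\mathcal{T}$ and $\rho>0$, such that the points of $S$ at distance $\rho$ from $x$ meet at least two components of $\mathcal{T}\setminus\{x\}$.
These points are \textbf{involved} in $c$, the components they meet are its \textbf{branches}, and $\deg(c)$ is the number of branches.
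The \textbf{level} of $c$ is the number of points of $S$ at distance less than $\rho$ from $x$.
We call $c$ \textbf{critical} if some involved point $a$ is in the $k$-LNN of $x$ and has $\NNP_x(a)>0$.
\end{definition}

\begin{lemma}\label{lem:cells}
We have $|\varPsi|\leq1+n(n-1)$ and $|\varPsi|\leq1+\sum_{c\text{ critical}}\deg(c)$.
\textnormal{(The proof is in Appendix~\ref{app:cells}.)}
\end{lemma}

The main step is to count centers, and here the depth order is used again.

\begin{lemma}\label{lem:level}
For each $h\geq0$, the centers of level $h$ have total degree at most $2n$.
\end{lemma}
\begin{proof}
In each branch of a center $c$, call the involved point of largest index the \textit{leader}.
Charge $c$ to all its leaders except the one of largest index.
This makes $\deg(c)-1\geq\deg(c)/2$ charges, so it suffices to show that centers charged to the same point have different levels.

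If $(x,\rho)$ is charged to $a_i$, then $x=m_{ij}$ for some $j>i$, so $x$ is an ancestor of $a_i$ by Lemma~\ref{lem:mid}.
Thus two distinct centers charged to $a_i$ can be written as $c=(x,\rho)$ and $c'=(x',\rho')$, with $x'$ strictly between $x$ and $a_i$ and $\rho=\rho'+\dist(x,x')$.
Every point counted in the level of $c'$ is counted in the level of $c$.
Take a leader $a_j$ of $c'$ with $j>i$.
It is not counted in the level of $c'$, and
\[
\dist(x,a_j)\leq\dist(x,x')+\rho'=\rho.
\]
Equality would put $x'$ on the path from $x$ to $a_j$.
Then $a_j$ would be involved in $c$ and lie in the branch of $a_i$, although $a_i$ is the leader of that branch.
So $a_j$ is counted in the level of $c$, which therefore exceeds the level of $c'$.
\end{proof}

Fix $\delta\in(0,1)$ and a positive integer $s$ with $(1-\delta)^s<\delta$.
Call $a_i$ \textit{heavy} if $\pi_i\geq\delta$.

\begin{lemma}\label{lem:heavy}
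If $(x,\rho)$ is critical, then fewer than $k+s$ heavy points are at distance less than $\rho$ from $x$.
\textnormal{(The proof is in Appendix~\ref{app:heavy}.)}
\end{lemma}

\begin{theorem}\label{thm:size}
If the existence probabilities are bounded below by a positive constant, then $|\varPsi|=O(kn)$.
If they are drawn independently from a fixed distribution, then $\mathbf{E}[|\varPsi|]=O(kn)$.
\end{theorem}
\begin{proof}
If all probabilities are $0$, there is one cell.
Otherwise, in both cases we can choose constants $\delta,\lambda>0$ so that the points are heavy independently with probability $\lambda$; in the first case $\lambda=1$.
In a sequence of independent trials with success probability $\lambda$, let $Y$ be the number of trials needed for $k+s$ successes.
By Lemma~\ref{lem:heavy}, a center of level $h$ is critical with probability at most $\Pr[Y>h]$.
Lemmas~\ref{lem:cells} and~\ref{lem:level} give
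\[
\mathbf{E}[|\varPsi|]\leq1+2n\sum_{h\geq0}\Pr[Y>h]=1+2n\,\mathbf{E}[Y]=1+\frac{2n(k+s)}{\lambda},
\]
which is $O(kn)$.
\end{proof}

\subsection{Building the diagram and answering queries}\label{sec:construct}
We use the data structure of \cite{xl}.
Each cell stores its $k$-LNN, and each edge of $T$ stores the sorted list of cells that it meets.
A query is a binary search in one list followed by the output of $k$ points.
Appendix~\ref{app:construct} shows that the structure occupies $O(t+k|\varPsi|)$ space and can be built in $O(t+n^2\log n+n^2k)$ time.
Together with Lemma~\ref{lem:cells} and Theorem~\ref{thm:size}, this yields the following.

\begin{theorem}
A data structure answering $k$-LNN queries in $O(\log n+k)$ time can be built in $O(t+n^2\log n+n^2k)$ time.
Its size is always $O(t+kn^2)$.
The size is $O(t+k^2n)$ if the existence probabilities are bounded below by a positive constant, and $O(t+k^2n)$ in expectation if they are drawn independently from a fixed distribution.
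\end{theorem}

\appendix
\section{Deferred proofs}
\subsection{Proof of Lemma~\ref{lem:cells}}\label{app:cells}
The vertices of $T$ and the midpoints $m_{ij}$ cut $\mathcal{T}$ into \textit{nodes} and open \textit{segments}.
Joining each segment to its two end nodes gives a tree $H$, whose edges we call \textit{incidences}.

Let $a_i$ and $a_j$ have different locations.
The set where $a_j$ is strictly closer than $a_i$ is the component of $\mathcal{T}\setminus\{m_{ij}\}$ containing $a_j$.
So this comparison is constant on each segment and changes at exactly one incidence, namely $(m_{ij},\sigma)$, where $\sigma$ leads toward $a_j$.
We say that the ordered pair $(i,j)$ \textit{flips} there.
In passing from a node $x$ to a segment $\sigma$, each pair $(i,j)$ that flips multiplies $\NNP(a_i)$ by $q_j$, and nothing else changes.
In particular, no probability increases.

Call $(x,\sigma)$ a \textit{break} if the $k$-LNNs at $x$ and on $\sigma$ differ.
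The cells are the components of $H$ left after deleting the breaks, so $|\varPsi|$ is one more than the number of breaks.
Some pair flips at every break, which gives the first bound.

At a break $(x,\sigma)$, some $a_i$ in the $k$-LNN of $x$ must lose probability, since otherwise the list would be unchanged.
Then $\NNP_x(a_i)>0$, and some pair $(i,j)$ flips at $(x,\sigma)$.
Thus $(x,\dist(x,a_i))$ is a critical center, and $\sigma$ is the first segment of one of its branches.
A center and a branch determine the incidence, which gives the second bound.
\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:heavy}}\label{app:heavy}
Let $a$ be an involved point in the $k$-LNN of $x$ with $\NNP_x(a)>0$.
Suppose that heavy points $b_1,\dots,b_{k+s}$, listed by nondecreasing distance from $x$, are all closer to $x$ than $a$.
Fix $i\leq k$, and let $Q$ be the probability that no point strictly closer than $b_i$ is present.
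None of $b_{k+1},\dots,b_{k+s}$ is strictly closer than $b_i$, so
\[
0<\NNP_x(a)\leq(1-\delta)^sQ<\delta Q\leq\NNP_x(b_i).
\]
Hence $b_1,\dots,b_k$ all precede $a$, a contradiction.
\hfill$\Box$

\section{Details of the construction}\label{app:construct}
We first build the tree $H$ of Appendix~\ref{app:cells} and record the pairs that flip at each incidence.
Apply Lemma~\ref{lem:pre}, and traverse $T$ while keeping the current root path in an array.
On reaching the edge of $a_i$, consider every $a_j$ at another location that is no deeper than $a_i$.
By Lemma~\ref{lem:mid}, a binary search in the array locates $m_{ij}$ and the direction from it toward $a_i$.
The direction toward $a_j$ is upward if $a_j$ is strictly shallower, and otherwise is found by the symmetric search.
The searches take $O(n^2\log t)=O(t+n^2\log n)$ time.
Sorting the midpoints on each edge then gives $H$, which has size $O(t+n^2)$.

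Next, compute the values $\NNP(a_i)$ at the root in $O(n^2)$ time, and walk around $H$ depth-first while keeping them in a balanced search tree, as in \cite{xl}.
Each flip multiplies or divides one value by some $q_j$, with zero factors counted separately as in Section~\ref{sec:threshold}.
Every ordered pair flips twice during the walk, so the updates take $O(n^2\log n)$ time.
After each of the $O(n^2)$ crossings at which some pair flips, read the $k$ largest values in $O(\log n+k)$ time.
Start with one cell at the root, and create a new cell whenever a downward crossing changes the $k$-LNN.
This labels all nodes and segments by their cells in $O(t+n^2\log n+n^2k)$ total time.

Finally, merge consecutive pieces with the same label on each edge of $T$.
The resulting list has one more entry than the edge has breaks.
So each list has $O(n^2)$ entries and can be searched in $O(\log n)$ time, and the lists have $O(t+|\varPsi|)$ entries in all.
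The stored answers take a further $O(k|\varPsi|)$ space.

\end{document}
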